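\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\ori}{\mathsf{o}}
\newcommand{\non}{\mathsf{n}}
\DeclareMathOperator{\Susp}{Susp}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}

\begin{document}

\title[Circle actions on Alexandrov $3$-spaces]{A short proof of the
classification of isometric circle actions on closed three-dimensional
Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of N\'u\~nez-Zimbr\'on's classification of effective,
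isometric circle actions on closed Alexandrov $3$-spaces. An isomorphism of
orbit spaces is lifted in one step. Away from the fixed points its local lifts
define a circle bundle, which is trivial when the orbit space has boundary, and
at the fixed points every lift is continuous. The topological singularities
therefore need no separate treatment.
\end{abstract}

\maketitle

\section{Introduction and results}

An Alexandrov space of curvature bounded below can fail to be a manifold as soon
as its dimension is three. Symmetry limits the ways in which this happens.
Homogeneous Alexandrov spaces are Riemannian manifolds, by a theorem of
Berestovski\v{\i} \cite{Be}, and those of cohomogeneity one were listed up to
dimension four by Galaz-Garc\'ia and Searle \cite{GS}. In dimension three this
leaves the circle actions, which were classified by N\'u\~nez-Zimbr\'on
\cite{NZ}. The purpose of this note is to give a simpler proof of his theorem.

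All our actions are effective, on connected spaces. Two circle actions are
\emph{equivalent} if they are related by a \emph{weakly equivariant}
homeomorphism, one that is equivariant up to an automorphism of $S^1$. Seifert
invariants require the usual convention on orientations: if the orbit space is
orientable, the union of the free orbits is given an orientation, and
equivalences must preserve it. Remark~\ref{R:UNORIENTED} gives the unoriented
version. For manifolds the classification is classical.

\begin{theorem}[Raymond \cite{R}, Orlik and Raymond \cite{OR}; see \cite{O}]
\label{T:RAYMOND}
Every circle action on a closed topological $3$-manifold is equivalent to a
smooth one. The equivalence classes correspond bijectively to the permissible
tuples
\[
\bigl(b;(\varepsilon,g,f,t);\{(\alpha_i,\beta_i)\}_{i=1}^n\bigr).
\]
\end{theorem}

The orbit space is a surface of genus $g$, orientable if $\varepsilon=\ori$ and
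non-orientable if $\varepsilon=\non$. It has $f$ boundary circles of fixed
points and $t$ boundary circles of isotropy $\Z_2$. The unordered list of pairs
$(\alpha_i,\beta_i)$ records the exceptional orbits, and $b$ is Seifert's
obstruction class. \emph{Permissible} means the following. The integers
$g,f,t,n$ are non-negative, and $0<\beta_i<\alpha_i$ are coprime. If
$\varepsilon=\non$, then $g\geq1$ and $\beta_i\leq\alpha_i/2$. One has $b=0$ if
$f+t>0$, or if $\varepsilon=\non$ and some $\alpha_i=2$. Otherwise $b\in\Z$ for
$\varepsilon=\ori$ and $b\in\Z_2$ for $\varepsilon=\non$.

A point of a closed Alexandrov $3$-space is \emph{topologically singular} if its
space of directions is a projective plane. We shall see that these points lie
over $s$ further boundary circles of the orbit space. Let $r_j$ be the number of
them over the $j$th circle.

\begin{theorem}[N\'u\~nez-Zimbr\'on {\cite[Theorem 1.2]{NZ}}]
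\label{T:MAIN}
A closed Alexandrov $3$-space with an isometric circle action has an even number
of topologically singular points. For each $r\geq0$ the following hold.
\begin{enumerate}
\item The equivalence classes of isometric circle actions on closed Alexandrov
$3$-spaces with $2r$ topologically singular points correspond bijectively to the
tuples
\begin{equation}\label{E:TUPLE}
\bigl(b;(\varepsilon,g,f,t);\{(\alpha_i,\beta_i)\}_{i=1}^n;
(r_1,\dots,r_s)\bigr)\tag{$*$}
\end{equation}
in which $(r_1,\dots,r_s)$ is an unordered list of positive even integers with
sum $2r$, and
\begin{equation}\label{E:MANIFOLD}
\bigl(b;(\varepsilon,g,f+s,t);\{(\alpha_i,\beta_i)\}_{i=1}^n\bigr)\tag{$**$}
\end{equation}
is permissible.
\item A space $X$ with invariants \eqref{E:TUPLE} is equivariantly homeomorphic
to
\[
M\#\underbrace{\Susp(\R P^2)\#\cdots\#\Susp(\R P^2)}_{r},
\]
where $M$ is the closed $3$-manifold with invariants \eqref{E:MANIFOLD}, and
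$r_j/2$ of the suspensions are attached along its $j$th circle of fixed points,
$j=1,\dots,s$.
\end{enumerate}
\end{theorem}

The proof in \cite{NZ} follows Raymond's method of cross-sections. A section is
built region by region over a disk with two singular orbits, then by induction
over a disk with more, and then glued to Raymond's section for a manifold.
Raymond's treatment of exceptional orbits is adapted afterwards, and invariant
metrics are obtained by smoothing an action on a branched double cover. The
extension to local circle actions in \cite{GN} uses results of \cite{NZ} to
describe its singular blocks. C.~He \cite{He} treats the related case of smooth
$3$-manifolds with boundary by capping off the boundary and applying the theorem
of Orlik and Raymond.

We construct no cross-section of the orbit map and use no induction. Instead we
compare two actions directly. Away from the fixed points, an isomorphism of
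orbit spaces lifts locally, and two local lifts differ by a circle-valued
function. These functions define a circle bundle over a surface with the
homotopy type of a graph, so the local lifts can be made to agree. The resulting
map extends over the fixed points, and hence over all topological singularities,
because the orbits near a fixed point are small. For existence, we form the
connected sums as smooth orbifolds and average a Riemannian metric.

The gluing device is not new. Haefliger and Salem \cite{HaS} used it for smooth
torus actions on orbifolds, and it appears for Seifert bundles in Koll\'ar's work
\cite{Ko}. Our spaces come with no smooth structure, and for homeomorphisms the
device fails at fixed points (Remark~\ref{R:FAIL}). The point here is that it is
not needed there, and that elsewhere it has an elementary proof. The description
of the orbit space and the connected sums are those of \cite{R,NZ}, and we derive
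them again. No result of \cite{NZ} is used. Theorem~\ref{T:RAYMOND}, which
\cite{NZ} also assumes, is needed only for $f=t=s=0$, the case of Seifert
manifolds.

Section~\ref{S:PRELIM} states the general results we quote.
Section~\ref{S:ORBITS} describes the orbit space and its invariants.
Section~\ref{S:LIFT} proves the lifting theorem, and Section~\ref{S:GENERAL}
realizes the invariants and concludes the proof.

\section{Equivariant Alexandrov geometry}
\label{S:PRELIM}

We use the following basic facts \cite{BBI,BGP}. Shortest paths in an Alexandrov
space do not branch. The space of directions $\Sigma_xX$ of a closed Alexandrov
$3$-space $X$ is a closed Alexandrov surface of curvature at least $1$, and so is
homeomorphic to $\sphere^2$ or $\R P^2$. Lower curvature bounds are local and
pass to quotients by finite groups of isometries, so a compact Riemannian
orbifold is an Alexandrov space.

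Let a compact Lie group $G$ act isometrically on an Alexandrov space $X$. We
write $G_x$ for the isotropy group at $x$, and $x^*$, $A^*$ for the images of a
point and a subset in the orbit space $X^*$. The orbit map is open, and $X^*$ is
metrized by the distance between orbits. Let $S_x\subset\Sigma_xX$ be the unit
tangent sphere of the orbit, $S_x^\perp$ the space of directions normal to it,
and $K(S_x^\perp)$ the open cone over the latter. At a fixed point
$S_x^\perp=\Sigma_xX$. If the orbit has positive dimension, then $\Sigma_xX$ is
isometric to the spherical join $S_x*S_x^\perp$ \cite[Proposition 4]{GS}.

\begin{theorem}[Slice Theorem, Harvey and Searle {\cite[Theorem B]{HS}}]
\label{T:SLICE}
Every sufficiently small open metric neighborhood of the orbit of $x$ is
equivariantly homeomorphic to $G\times_{G_x}K(S_x^\perp)$, with the orbit of $x$
corresponding to that of the vertex.
\end{theorem}

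We regard $S^1$ as the group of unit complex numbers and let it act on
$\C\times\R$ by $\lambda(z,a)=(\lambda z,a)$. This induces the \emph{rotation
actions} on the unit sphere $\sphere^2$ and on $\R P^2=\sphere^2/\pm1$.

\begin{theorem}[Mostert \cite{M}; see also \cite{N}]
\label{T:MOSTERT}
Every effective continuous circle action on $\sphere^2$ or $\R P^2$ is
topologically conjugate to the rotation action.
\end{theorem}

\begin{example}
\label{EX:SUSP}
The suspension $\Susp(\R P^2)$ is the quotient of the unit sphere in
$\C\times\R\times\R$ by the involution $(z,a,c)\mapsto(-z,-a,c)$. It is a smooth
orbifold with two singular points, and rotating $z$ defines a smooth circle
action on it. The map $(|z|,|a|,c)$ identifies the orbit space with a disk
bounded by two arcs, which meet at the singular points. The arc $z=0$ is fixed,
the interior of the arc $a=0$ has isotropy $\Z_2$, and all other orbits are free.
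\end{example}

\section{Orbit types and orbit space}
\label{S:ORBITS}

From now on $X$ and $Y$ are closed Alexandrov $3$-spaces with isometric circle
actions. If a finite subgroup $\Gamma\subset S^1$ acts on $\C$, we write the
points of $S^1\times_\Gamma\C$ as $[\lambda,z]$, where
$[\lambda\gamma,z]=[\lambda,\gamma\cdot z]$ for $\gamma\in\Gamma$.

\begin{proposition}
\label{P:MODELS}
Every orbit of $X$ has an invariant open neighborhood equivariantly homeomorphic
to one of the following models. The orbit corresponds to $z=0$ in the first three
and to the origin in the last two. In the second, $\alpha\geq2$ and $\nu$ is
prime to $\alpha$.
\begin{center}
\upshape\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|}
\hline
Type & Model & Orbit map & Orbit space\\ \hline
$P$ & $S^1\times\C$ & $z$ & plane\\
$E$ & $S^1\times_{\Z_\alpha}\C$, \ $\gamma\cdot z=\gamma^\nu z$
 & $z^\alpha$ & plane\\
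$SE$ & $S^1\times_{\Z_2}\C$, \ $(-1)\cdot z=\bar z$
 & $(\operatorname{Re}z,|\operatorname{Im}z|)$ & half-plane\\
$RF$ & $\C\times\R$ & $(|z|,a)$ & half-plane\\
$SF$ & $(\C\times\R)/\pm1$ & $(|z|,|a|)$ & quadrant\\ \hline
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
Let $G=S^1$. Since $G$ is abelian, an element of $G_x$ acting trivially on
$S_x^\perp$ fixes the whole neighborhood in Theorem~\ref{T:SLICE}. By
non-branching it fixes every shortest path from $x$, so it is the identity. Thus
$G_x$ acts effectively on $S_x^\perp$.

If $x$ is fixed, Theorems~\ref{T:SLICE} and~\ref{T:MOSTERT} give the last two
models. Otherwise $G_x$ is finite cyclic and $S_x$ consists of two points. The
closed surface $\Sigma_xX$ is then the spherical suspension of $S_x^\perp$, so
$S_x^\perp$ is a metric circle. A finite cyclic group of isometries of a circle
is trivial, or generated by a rotation, or generated by a reflection. This gives
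the first three models.
\end{proof}

As in \cite{NZ}, the five types are called \emph{principal}, \emph{exceptional},
\emph{special exceptional}, \emph{regular fixed} and \emph{singular fixed}. Each
symbol also denotes the union of the orbits of that type. The fixed point set is
$F=RF\cup SF$. The set of topologically singular points is $SF$, and its
complement is a manifold.

The models show that $X^*$ is a compact connected surface with boundary
$F^*\cup SE^*$, and that $E^*$ and $SF^*$ are finite. The sets $RF^*$ and $SE^*$
are open in the boundary. In the quadrant, the side $z=0$ has type $RF$ and the
side $a=0$ has type $SE$, so the type switches at every point of $SF^*$. Hence a
boundary circle lies in $RF^*$, or lies in $SE^*$, or is \emph{mixed}: it is cut
by points of $SF^*$ into arcs of alternating types. In particular, each mixed
circle contains an even number of points of $SF^*$, and $SF$ has even
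cardinality.

Given $p\in E^*$ and a local orientation of $X^*$ at $p$, choose the model so
that the coordinate $z^\alpha$ is positively oriented, replacing $z$ by $\bar z$
if necessary. The \emph{Seifert pair} $(\alpha,\beta)$ is defined by
$\beta\nu\equiv1\pmod\alpha$ and $0<\beta<\alpha$. It does not depend on the
model \cite[Chapter 1]{O}. Indeed, in the complement of the core of the solid
torus, a meridian is homologous to $\alpha q+\beta\ell$, where $\ell$ is an orbit
and $q$ is a suitable closed lift of a positive loop around $p$; another lift
changes $\beta$ by a multiple of $\alpha$. Reversing the local orientation, or
inverting the action, changes $\nu$ to $-\nu$ and $\beta$ to $\alpha-\beta$.

We can now define the invariants \eqref{E:TUPLE} of $X$. The pair
$(\varepsilon,g)$ is the type of the surface $X^*$. The numbers $f$, $t$ and $s$
count its boundary circles in $RF^*$, those in $SE^*$, and the mixed ones, and
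$r_j$ counts the points of $SF^*$ on the $j$th mixed circle. If
$\varepsilon=\ori$, the orientations of $P$ and of its orbits orient $X^*$, and
we use this orientation for all Seifert pairs. If $\varepsilon=\non$, we use at
each point of $E^*$ a local orientation for which $\beta\leq\alpha/2$. We set
$b=0$ if $\partial X^*\neq\emptyset$. Otherwise $X$ is a manifold and $b$ is the
invariant in Theorem~\ref{T:RAYMOND}.

\begin{definition}
An \emph{isomorphism} $h\colon X^*\to Y^*$ is a homeomorphism that preserves the
five orbit types and the Seifert pairs, where the pairs at $p$ and $h(p)$ are
computed from local orientations that correspond under $h$.
\end{definition}

\begin{lemma}
\label{L:SURFACE}
If $X$ and $Y$ have the same invariants, there is an isomorphism
$h\colon X^*\to Y^*$, which preserves orientation if $\varepsilon=\ori$.
\end{lemma}

\begin{proof}
Match the boundary circles by kind and by number of singular points, and match
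the exceptional orbits by Seifert pair. By the classification of compact
surfaces, some homeomorphism $h$ induces these matchings and preserves
orientation if $\varepsilon=\ori$. Two matched mixed circles admit
type-preserving homeomorphisms of both degrees, so one of these is isotopic to
the restriction of $h$. After a change in a collar, $h$ therefore preserves
types. This finishes the proof if $\varepsilon=\ori$.

If $\varepsilon=\non$, then $h$ may fail to match the chosen local orientations
at some $p\in E^*$. We correct this by sliding $p$ once around an
orientation-reversing loop that avoids the boundary and the rest of $E^*$.
\end{proof}

\section{Equivariant classification when \texorpdfstring{$X^*$}{X*} has boundary}
\label{S:LIFT}

\begin{theorem}
\label{T:LIFT}
If $\partial X^*\neq\emptyset$, then every isomorphism $h\colon X^*\to Y^*$ is
induced by an equivariant homeomorphism $X\to Y$.
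\end{theorem}

\begin{proof}
Let $B=X^*\setminus F^*$, an open subset of $X^*$. A \emph{lift} over an open set
$U\subset B$ is a continuous equivariant map $\varphi$ from the preimage of $U$
to $Y$ such that $\varphi(x)^*=h(x^*)$. If $u\colon U\to S^1$ is continuous, then
$x\mapsto u(x^*)\varphi(x)$ is again a lift, which we denote by $u\varphi$.

\smallskip
\emph{Step 1. There is a lift near each $p\in B$.}
Since $h$ is an isomorphism, we can use the same model $S^1\times_\Gamma\C$ at
$p$ and $h(p)$, in such a way that $h$ preserves the orientation of the plane if
$p\in E^*$. It suffices to cover $h$ by a continuous $\Gamma$-equivariant map
$\tilde h\colon D\to\C$ on a small disk $D$ about $0$, for then
$[\lambda,z]\mapsto[\lambda,\tilde h(z)]$ is a lift.

In type $P$, take $\tilde h=h$. In type $SE$, the map $h$ is defined on the upper
half of $D$ and sends real points to real points, so we extend it by reflection.
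In type $E$, the function $h(w)/w$ has winding number zero on a punctured disk,
so it has a continuous $\alpha$th root $\rho(w)$. Put
$\tilde h(z)=z\rho(z^\alpha)$ and $\tilde h(0)=0$. This map commutes with
$\Gamma$ and satisfies $\tilde h(z)^\alpha=h(z^\alpha)$, which also shows that it
is continuous at $0$.

\smallskip
\emph{Step 2. If $\varphi,\psi$ are lifts over $U\subset B$, then
$\psi=u\varphi$ for a unique continuous $u\colon U\to S^1$.}
For $p=x^*\in U$, let
\[
T_p=\{\lambda\in S^1:\psi(x)=\lambda\varphi(x)\}.
\]
This is a coset of a finite isotropy group, and it does not depend on the choice
of $x$ because $S^1$ is abelian. Since the orbit map is open, the set
$T=\{(p,\lambda):\lambda\in T_p\}$ is closed in $U\times S^1$. Over $U\cap P^*$
it is the graph of a function $u$, which is continuous because its graph is
closed and $S^1$ is compact.

Now let $p\in U$ be arbitrary. By the models, $p$ has a decreasing basis of
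neighborhoods $V_k\subset U$ such that $V_k\cap P^*$ is non-empty and connected.
The set of limit values of $u$ at $p$ is
\[
\bigcap_k\overline{u(V_k\cap P^*)}.
\]
As a decreasing intersection of non-empty compact connected sets, it is non-empty
and connected. It lies in the finite set $T_p$ because $T$ is closed, so it is a
single point. Thus $u$ has a limit at every $p\in U$, and the limit belongs to
$T_p$. These limits define the required continuous function on $U$. It is unique
because $P^*$ is dense.

\smallskip
\emph{Step 3. There is a lift over $B$.}
Cover $B$ by open sets $U_i$ with lifts $\varphi_i$, and write
$\varphi_i=u_{ij}\varphi_j$ over $U_i\cap U_j$. By uniqueness
$u_{ij}u_{jk}=u_{ik}$, so the $u_{ij}$ are the transition functions of a
principal circle bundle over $B$. We obtained $B$ from $X^*$ by deleting boundary
points, so pushing in along a collar shows that $B$ is homotopy equivalent to
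$X^*$. Since $\partial X^*\neq\emptyset$, it has the homotopy type of a graph,
and the bundle is trivial. This means that $u_{ij}=v_i^{-1}v_j$ for some
continuous $v_i\colon U_i\to S^1$. The lifts $v_i\varphi_i$ agree on overlaps and
define a lift $\Phi$ over $B$.

\smallskip
\emph{Step 4. Extension to the fixed points.}
For $x\in F$, the orbit $h(x^*)$ is a single point, which we take as $\Phi(x)$.
The distance to a fixed point is constant on each orbit, so
\[
d\bigl(\Phi(y),\Phi(x)\bigr)=d\bigl(h(y^*),h(x^*)\bigr)
\qquad\text{for all }y\in X.
\]
Hence $\Phi$ is continuous at $x$. We now have a continuous equivariant map
$\Phi\colon X\to Y$ inducing $h$. It is bijective, because $h$ is bijective and
preserves isotropy groups. As $X$ is compact, $\Phi$ is a homeomorphism.
\end{proof}

\begin{remark}
\label{R:FAIL}
Step 2 is false at fixed points. The map $(z,a)\mapsto(e^{i/|z|}z,a)$, extended
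by the identity on the axis, is an equivariant homeomorphism of $\C\times\R$ that
preserves every orbit, but $e^{i/|z|}$ has no limit at the axis. This is why $F$
is removed first and restored in Step~4.
\end{remark}

\section{Topological and equivariant classification in general}
\label{S:GENERAL}

We first realize the invariants. Let $Z$ be a closed smooth $3$-orbifold with a
smooth circle action, and let $x$ be a fixed point in its manifold part. Choose
smooth equivariant charts $\C\times\R$ centered at $x$ and at a regular fixed
point of $\Susp(\R P^2)$. Remove the two balls $|v|\leq1/2$, and identify the two
shells $1/2<|v|<2$ by the equivariant diffeomorphism $v\mapsto v/|v|^2$. The
result is the \emph{equivariant connected sum} $Z\#\Susp(\R P^2)$. It is again a
closed smooth orbifold with a smooth circle action.

In the orbit space, this operation replaces a half-disk about $x^*$ by the
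complement of a half-disk in the disk of Example~\ref{EX:SUSP}. The surface keeps
its topological type, its orientation if it has one, and its Seifert pairs. The
only change is that one arc of type $SE$, with two endpoints of type $SF$, is
inserted into the fixed part of the boundary at $x^*$.

\begin{proposition}
\label{P:REALIZE}
Let \eqref{E:TUPLE} be a tuple as in Theorem~\ref{T:MAIN} with $f+t+s>0$. There
is a smooth circle action on a closed $3$-manifold $M$ with invariants
\eqref{E:MANIFOLD}. The connected sum in Theorem~\ref{T:MAIN}(2) carries an
invariant Alexandrov metric and has invariants \eqref{E:TUPLE}.
\end{proposition}

\begin{proof}
Let $N$ be a compact smooth surface of type $(\varepsilon,g)$ with $f+s+t+n$
boundary circles, oriented if $\varepsilon=\ori$. To $S^1\times N$ attach
\begin{itemize}
\item $f+s$ copies of $D^2\times\sphere^1$, where the action rotates $D^2$;
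\item $t$ copies of $(S^1\times_{\Z_2}[-1,1])\times\sphere^1$, where the action
rotates the M\"obius band $S^1\times_{\Z_2}[-1,1]$;
\item the solid tori $S^1\times_{\Z_{\alpha_i}}D^2$ of type $E$, with
$\beta_i\nu_i\equiv1\pmod{\alpha_i}$.
\end{itemize}
The boundary of each piece is a principal circle bundle over a circle, and so is
trivial. The piece can therefore be attached by an equivariant diffeomorphism
covering any given diffeomorphism of base circles. If $\varepsilon=\ori$, choose
these so that the coordinates $z^{\alpha_i}$ are positively oriented. This gives
$M$.

For $j=1,\dots,s$, attach $r_j/2$ suspensions along the $j$th fixed circle of
$M$, using disjoint charts. That circle becomes a mixed circle with $r_j$ singular
points, and the other invariants are as in \eqref{E:TUPLE}. Choose a Riemannian
metric on the resulting compact orbifold and average it over $S^1$. We obtain an
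Alexandrov space with an isometric action. It has no boundary, since its spaces
of directions are spheres and projective planes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:MAIN}]
In Section~\ref{S:ORBITS} we showed that the number of topologically singular
points is even, and we assigned to each action a tuple of the stated form. If
$X^*$ has no boundary, that is, if $f=t=s=0$, then $X$ is a manifold and $r=0$.
Both assertions then follow from Theorem~\ref{T:RAYMOND}, since a smooth circle
action preserves some Riemannian metric. Assume from now on that $f+t+s>0$, so
that $b=0$.

Equivalent actions have the same tuple. For an equivariant equivalence this is
clear from the definitions. The only non-trivial automorphism of $S^1$ is
inversion, which preserves the orbits and their types and replaces each $\beta$
by $\alpha-\beta$. If $\varepsilon=\non$, the normalization $\beta\leq\alpha/2$
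undoes this change. If $\varepsilon=\ori$, inversion also reverses the
orientation that $P$ induces on $X^*$, and the two changes cancel.

Conversely, by Lemma~\ref{L:SURFACE} and Theorem~\ref{T:LIFT}, two actions with
the same tuple are related by an equivariant homeomorphism. If
$\varepsilon=\ori$, it preserves the orientation of the orbit space and hence that
of $P$. Finally, by Proposition~\ref{P:REALIZE}, every tuple is the tuple of the
corresponding connected sum. This proves (1). It also proves (2), because $X$ and
that connected sum have the same tuple.
\end{proof}

\begin{remark}
\label{R:UNORIENTED}
For $\varepsilon=\ori$, reversing the chosen orientation replaces every $\beta_i$
by $\alpha_i-\beta_i$. If $X^*$ has no boundary, it also replaces $b$ by $-b-n$
\cite[Chapter 1]{O}. The classes under arbitrary weakly equivariant
homeomorphisms therefore correspond to the tuples \eqref{E:TUPLE} modulo this
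involution.
\end{remark}

\end{document}
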